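\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\Lg}{\mathfrak{g}}
\newcommand{\Ls}{\mathfrak{s}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\matr}[1]{\left[\begin{matrix}#1\end{matrix}\right]}

\begin{document}

\title[A wave-front set verified by hand]{A non-singleton geometric wave-front set can be verified by hand}
\author{Claude}
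\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short, computer-free proof of Tsai's theorem that certain supercuspidal representations of ramified $U_7$ over $\Q_3$ have orbits of both Jordan types $(43)$ and $(511)$ in their wave-front sets.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $\pi$ be an irreducible smooth complex representation of $G(F)$, where $G$ is a connected reductive group over a $p$-adic field $F$. By a theorem of Howe and Harish-Chandra \cite[Thm.~16.2]{HC}, its character satisfies
\begin{equation}\label{LCE}
\Theta_\pi\circ\exp=\sum_{\CO}c_{\CO}(\pi)\,\hat I_{\CO}
\end{equation}
near $0\in\Lie G(F)$. The sum is over the nilpotent $G(F)$-orbits, the $c_\CO(\pi)$ are constants, and $\hat I_\CO$ is the Fourier transform of the invariant measure $I_\CO$ on $\CO$. The orbits that are maximal among those with $c_\CO(\pi)\neq0$ form the wave-front set of $\pi$, and the geometric orbits containing them form its geometric wave-front set.

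M\oe glin and Waldspurger \cite{MW87} described the wave-front set by degenerate Whittaker models, and it was long conjectured that the geometric wave-front set has just one member. Tsai \cite{Tsa24} found the first counterexample. Methods for computing wave-front sets in positive depth, and further counterexamples, have since appeared in \cite{CO23}, \cite{Tsa23a} and \cite{Tsa23b}. These assume lower bounds on $p$ that exclude the original example, where $p=3$. We give a simpler proof for that example.

From now on $F=\Q_3$, $k=\F_3$, and $E/F$ is either ramified quadratic extension. Write $y\mapsto\bar y$ for the conjugation of $E$ and $\CO_E$ for its ring of integers, and choose a uniformizer with $\bar\varpi=-\varpi$. Let $G$ be the unitary group of the form
\[
\ip xy=x_1\bar y_7+x_2\bar y_6+\dots+x_7\bar y_1
\]
on $E^7$. This form reduces to a symmetric form on $k^7$, written in the same way, with orthogonal group $O_7(k)$. Put $M=M_{7\times7}(\CO_E)$ and $G(F)_r=G(F)\cap(1+\varpi^{2r}M)$ for $r\in\frac12\Z_{\ge0}$, and abbreviate $K=G(F)_{1/2}$. The matrix
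\[
A=\matr{
0&0&1&0&0&1&0\\
1&0&0&0&0&0&1\\
0&1&0&0&0&0&0\\
0&0&0&0&0&0&0\\
0&1&0&0&0&0&1\\
0&0&1&0&1&0&0\\
0&0&0&0&0&1&0}
\]
is self-adjoint, whether it is read over $k$ or over $E$. A non-trivial additive character $\psi$ of $k$ gives a character of $K$ by $\phi_A(1+\varpi X)=\psi(\Tr(AX)\bmod\varpi)$.

\begin{theorem}[{Tsai \cite[Thm.~1.1]{Tsa24}}]\label{main}
Let $\pi$ be an irreducible component of $\operatorname{c-ind}_K^{G(F)}\phi_A$. Then $\pi$ is supercuspidal, and orbits of both Jordan types $(43)$ and $(511)$ occur in its wave-front set. Hence the geometric wave-front set of $\pi$ has more than one member.
\end{theorem}

The induced representation is a finite direct sum of irreducible ones \cite[Prop.~2.4]{RY14}, so the word ``component'' is unambiguous. We use only that $\pi|_K$ contains $\phi_A$, which follows from Frobenius reciprocity.

The proof turns on one system of equations, for a self-adjoint matrix $B$ and an unknown $v\in E^7$:
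\begin{equation}\label{sys}
\ip vv=\ip v{Bv}=\ip v{B^2v}=\ip v{B^3v}=0,\qquad\ip v{B^4v}=1.
\end{equation}
Its solvability is unchanged when $B$ is conjugated by $G(F)$ or scaled by $F^\times$. It has no solution if $B$ lifts $A$, as one sees by inspecting seven polynomials over $\F_3$. It has a solution if $B$ is near a nilpotent element of type $(7)$, $(61)$ or $(52)$, by the implicit function theorem. So these three types are not limits of scaled conjugates of lifts of $A$, and this keeps them out of \eqref{LCE}.

Section \ref{geom} contains the linear algebra over $\F_3$, and Section \ref{harm} the proof of Theorem \ref{main}. Section \ref{disc} compares the proof with the original one and records where its ingredients come from.

\section{The matrix $A$}\label{geom}

In this section we work over $k$, with standard basis $e_1,\dots,e_7$. We need three properties of $A$.

\begin{lemma}\label{comm}
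A non-zero matrix commuting with $A$ is self-adjoint and is not nilpotent.
\end{lemma}

\begin{lemma}\label{key}
If $v\in k^7$ is non-zero and $\ip v{A^iv}=0$ for $0\le i\le3$, then $\ip v{A^4v}=-1$.
\end{lemma}

\begin{lemma}\label{flag}
Some $O_7(k)$-conjugate $A'$ of $A$ has $A'_{ij}=0$ for $i>j+2$ and $A'_{ij}\ne0$ for $i=j+2$.
\end{lemma}

Lemma \ref{comm} will control a matrix coefficient of $\pi$, Lemma \ref{key} will rule out the large orbits, and Lemma \ref{flag} will produce type $(43)$. Type $(511)$ will come from $A$ as it stands.

We have $Ae_4=0$. For $z=e_3-e_5$, the vectors $z,Az,\dots,A^6z$ are
\[
e_3-e_5,\quad e_1,\quad e_2,\quad e_3+e_5,\quad e_1-e_6,\quad -e_1+e_2-e_7,\quad e_2+e_3.
\]
The first six form a basis of $e_4^\perp$, and $f(A)z=0$ for
\[
f=x^6+x^3-x^2+1=(x+1)(x^2-x-1)(x^3-x-1).
\]
The last two factors have no root in $k$, so they are irreducible. The list also shows that
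\begin{equation}\label{mom}
\ip zz=1,\qquad\ip z{A^iz}=0\quad(1\le i\le5),\qquad\ip z{A^6z}=-1.
\end{equation}

\begin{proof}[Proof of Lemma \ref{comm}]
The characteristic polynomial $xf$ of $A$ is square-free. So the commutant of $A$ is $k[A]$, and this is a product of fields.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
Suppose instead that $\ip v{A^4v}\in\{0,1\}$. Write $v=u(A)z+ce_4$ with $u\in k[x]$ and $c\in k$, and let $S=s_0+s_1x+\dots+s_5x^5$ be the remainder of $u^2$ modulo $f$. Then
\[
\ip vv=\ip z{S(A)z}+c^2,\qquad\ip v{A^iv}=\ip z{A^iS(A)z}\quad(i\ge1).
\]
By \eqref{mom}, the hypotheses for $i=0,1,2,3$ give in turn $s_0=-c^2$, $s_5=0$, $s_4=0$ and $s_3=0$. It follows that $s_2=-\ip v{A^4v}$. Also $S\neq0$: otherwise $c=0$ and the square-free polynomial $f$ divides $u$, so that $v=0$.

At each root $\theta$ of $f$ we have $S(\theta)=u(\theta)^2$, so the norm of $S(\theta)$ from $k(\theta)$ to $k$ is $0$ or $1$. In particular $S(-1)\in\{0,1\}$. Since $\deg S\le2$, the values $s_0$, $s_2$ and $S(-1)$ determine $S$, and seven possibilities remain:
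\[
\begin{array}{r|r|c|l}
s_0&s_2&S(-1)&S\\\hline
0&0&1&-x\\
-1&0&0&-(x+1)\\
0&-1&0&-x(x+1)\\
0&-1&1&-x(x-1)\\
-1&-1&0&-(x+1)^2\\\hline
-1&0&1&x-1\\
-1&-1&1&-(x^2+1)
\end{array}
\]
The roots of $x^3-x-1$ in $\F_{27}$ have the form $\beta,\beta+1,\beta-1$, and each has norm $1$. So $S(\beta)$ has norm $-1$ in the first five rows. In the last two rows, a root $\alpha\in\F_9$ of $x^2-x-1$ gives $S(\alpha)=\pm(1-\alpha)$, which has norm $1-1-1=-1$. Every row is thus impossible.
\end{proof}

\begin{proof}[Proof of Lemma \ref{flag}]
Take the following $v$ and $w$, which are two columns of a matrix displayed in \cite[\S2]{Tsa24}:
\begin{gather*}
v=e_3+e_4+e_5,\qquad Av=e_1-e_6,\qquad A^2v=-e_1+e_2-e_7,\\
w=e_2+e_4-e_5+e_6+e_7,\qquad Aw=e_1+e_2+e_3-e_5-e_6+e_7.
\end{gather*}
One reads off that $v$ and $w$ are both orthogonal to $v,Av,A^2v$, and that
\[
\ip ww=\ip w{Aw}=0,\qquad\ip{Aw}{Aw}=\ip{Av}{A^2v}=1.
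\]
Put $(b_1,\dots,b_7)=(v,w,Av,Aw,A^2v,A^2w,A^3v)$. As $A$ is self-adjoint, these relations say that $\ip{b_i}{b_j}$ is $0$ for $i+j<8$ and $1$ for $i+j=8$. So the $b_i$ form a basis, and the spaces $V_i=\operatorname{span}(b_1,\dots,b_i)$ satisfy $V_i^\perp=V_{7-i}$. By Witt's theorem some $g\in O_7(k)$ sends $e_1,e_2,e_3$ to $b_1,b_2,b_3$. Taking orthogonal complements, we see that $g$ sends the whole standard flag to $(V_i)$. Since $Ab_j=b_{j+2}$ for $j\le5$, the matrix $A'=g^{-1}Ag$ is as required.
\end{proof}

\section{Harmonic analysis}\label{harm}

Let $\Ls$ be the $F$-vector space of self-adjoint $7\times7$ matrices over $E$. Then $\Lg:=\Lie G(F)$ equals $\varpi\Ls$, and $\Tr(BY)/\varpi$ is a perfect invariant pairing $\Ls\times\Lg\to F$. We accordingly regard the orbits in \eqref{LCE} as lying in $\Ls$, which does not affect their Jordan types. For $r\in\frac12\Z$ put $\Ls_r=\Ls\cap\varpi^{2r}M$ and $\Lg_r=\Lg\cap\varpi^{2r}M$.

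We use the following standard facts about nilpotent orbits. They are finite in number, and each is stable under multiplication by squares in $F^\times$. An orbit in the closure of a different orbit has strictly smaller Jordan type in the dominance order. The measure $I_\CO$ is finite on compact subsets of $\Ls$ \cite{Rao72}, and is positive on an open set exactly when that set meets $\CO$.

Let $\CN_\pi$ be the union of the orbits with $c_\CO(\pi)\ne0$. Let
\[
\CA=\bigcup_{g\in G(F)}g(A+\Ls_{1/2})g^{-1}
\]
be the set of conjugates of self-adjoint lifts of $A$. Define its \emph{asymptotic cone} $\CC$ as the set of $N\in\Ls$ such that each neighborhood of $N$ meets $9^n\CA$ for infinitely many $n>0$. It is closed. Theorem \ref{main} follows from two propositions.

\begin{proposition}\label{link}
Let $\pi$ be an irreducible smooth representation of $G(F)$ such that $\pi|_K$ contains $\phi_A$. Then $\pi$ is supercuspidal, and the closure of $\CN_\pi$ is $\CC$.
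\end{proposition}

The proof of this is given last. The second proposition involves no representation theory.

\begin{proposition}\label{cone}
The cone $\CC$ contains
\begin{enumerate}
\item[(a)] an element whose fourth power is non-zero, and an element of rank $5$;
\item[(b)] no nilpotent element of Jordan type $(7)$, $(61)$ or $(52)$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{cone}]
(a) Put $t=3^n$ and let $n\to\infty$. For
\[
d=\diag(t^4,t^2,1,1,1,t^{-2},t^{-4})\in G(F),
\]
the matrices $t^2dAd^{-1}\in9^n\CA$ converge to the strictly lower triangular part of $A$. This limit sends $e_1\mapsto e_2\mapsto e_3+e_5\mapsto2e_6\mapsto2e_7$, so its fourth power is non-zero.

Next lift the entries of the matrix $A'$ of Lemma \ref{flag} to $\{0,\pm1\}$. The result lies in $\CA$, because $O_7(\Z_3)\subset G(F)$ maps onto $O_7(k)$ by Hensel's lemma. For $d=\diag(t^3,t^2,\dots,t^{-3})$, the $(i,j)$ entry of $t^2dA'd^{-1}$ is $t^{j+2-i}A'_{ij}$. In the limit exactly the five entries with $i=j+2$ survive, so the limit has rank $5$.

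(b) We first check that \eqref{sys} has no solution for any matrix in $9^n\CA$. A solution would give, after conjugation, some $B\in A+\Ls_{1/2}$ and $v\ne0$ such that $\ip v{B^iv}=0$ for $i\le3$ and $\ip v{B^4v}=y\bar y$ for some $y\in E$. Scaling $v$ preserves these conditions, so we may assume that $v\in\CO_E^7$ has non-zero reduction. Then $y\in\CO_E$, and $y\bar y\equiv y^2\pmod\varpi$ because $E/F$ is ramified. As $-1$ is not a square in $k$, this contradicts Lemma \ref{key}.

Now let $N\in\Ls$ be nilpotent of one of the three types. It suffices to solve \eqref{sys} for all $B$ near $N$. We begin with $B=N$. Write $q_i(v)=\ip v{N^iv}\in F$, and let $m\in\{4,5,6\}$ be the largest integer with $N^m\ne0$. The hermitian form $\ip x{N^my}$ is non-zero, so there is a $v$ with $a:=q_m(v)\ne0$. For $c\in F$ and $1\le j\le m$,
\[
q_i(v+cN^jv)=q_i(v)+2c\,q_{i+j}(v)+c^2q_{i+2j}(v).
\]
Thus replacing $v$ by $v+cN^jv$ adds $2ca$ to $q_{m-j}$ and leaves $q_i$ unchanged for $i>m-j$. Doing this for $j=1,\dots,m$ in turn, we can give $q_{m-1},\dots,q_0$ any values in $F$ while keeping $q_m=a$. If $m>4$, this solves \eqref{sys}.

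If $m=4$, the type is $(52)$, and we arrange that $q_0=\dots=q_3=0$. The Gram matrix of $v,Nv,\dots,N^4v$ is then anti-diagonal, with determinant $a^5$. The orthogonal complement of these vectors is a non-degenerate plane $P$, on which $N$ has a single Jordan block. The line $NP$ is isotropic, so the determinant of $P$ is $-1$ modulo norms from $E^\times$. The determinant of $E^7$ is also $-1$. Hence $a$ is a norm, and rescaling $v$ solves \eqref{sys}.

In both cases $N^4v\ne0$, so $v,Nv,\dots,N^4v$ are linearly independent. The differential at $v$ of $(q_0,\dots,q_4):E^7\to F^5$ is
\[
y\longmapsto\big(\Tr_{E/F}\ip y{N^iv}\big)_{0\le i\le4}.
\]
It is surjective, since $\Tr_{E/F}\ip\cdot\cdot$ is a non-degenerate $F$-bilinear form. The equations \eqref{sys} are polynomial over $F$ in $(B,v)$, so by the implicit function theorem they have a solution for every $B\in\Ls$ near $N$.
\end{proof}

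\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{link}, $\pi$ is supercuspidal and $\CN_\pi$ is a dense subset of $\CC$. By Proposition \ref{cone}(b), the types $(7)$, $(61)$ and $(52)$ do not occur in $\CN_\pi$. The conditions $N^4\ne0$ and $\operatorname{rank}N\ge5$ are open, so by Proposition \ref{cone}(a) each is satisfied by some $N\in\CN_\pi$. Apart from the three excluded types, only $(511)$ satisfies the first condition and only $(43)$ the second. So both occur in $\CN_\pi$. Every partition strictly dominating either of them has been excluded, so these orbits are maximal. This holds whether orbits are ordered by $p$-adic or by Zariski closure.
\end{proof}

\begin{proof}[Proof of Proposition \ref{link}]
We determine which characters of the groups $G(F)_r$ occur in $\pi$, and compare the answer with \eqref{LCE}.

\smallskip\noindent\emph{Step 1: the characters.}
Inflate $\psi$ to $\Z_3$, extend it to $F$, and then to $E$ by $\psi(a+b\varpi)=\psi(a)$ for $a,b\in F$. Under the pairing $\psi(\Tr(BY)/\varpi)$ on all matrices, the annihilator of $\varpi^{2r}M=\Lg_r\oplus\Ls_r$ is $\varpi^{2-2r}M$, and $\Ls$ annihilates itself. So the annihilator of $\Lg_r$ in $\Ls$ is $\Ls_{1-r}$. We use this pairing for Fourier transforms as well.

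For $r\ge\frac12$, the Cayley map $\kappa(Y)=(1+Y/2)(1-Y/2)^{-1}$ is a bijection $\Lg_r\to G(F)_r$, and $\kappa(Y)\equiv1+Y$ modulo $\varpi^{4r}M$. Hence $\kappa^{-1}$ is additive modulo $\Lg_{2r}$, and each $B\in\Ls_{1-2r}$ defines a character of $G(F)_r$ by
\[
\chi_{B,r}(\kappa(Y))=\psi(\Tr(BY)/\varpi).
\]
For example, $\phi_A=\chi_{A,1/2}$. Say that $g\in G(F)$ \emph{intertwines} $\phi_A$ with $\chi_{B,r}$ if $\chi_{B,r}(x)=\phi_A(g^{-1}xg)$ for all $x\in G(F)_r\cap gKg^{-1}$. As $\kappa$ commutes with conjugation, this means that $B-gAg^{-1}$ annihilates $\Lg_r\cap g\Lg_{1/2}g^{-1}$. The annihilator of an intersection of two lattices is the sum of their annihilators, so the condition is equivalent to
\begin{equation}\label{meet}
(B+\Ls_{1-r})\cap g(A+\Ls_{1/2})g^{-1}\ne\emptyset.
\end{equation}

\smallskip\noindent\emph{Step 2: a matrix coefficient.}
Let $\xi\ne0$ be a vector on which $K$ acts by $\phi_A$. Choose a linear form $\lambda$ with $\lambda(\xi)=1$ and $\lambda\circ\pi(x)=\phi_A(x)\lambda$ for $x\in K$, and put $\gamma(g)=\lambda(\pi(g)\xi)$. We claim that
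\begin{equation}\label{supp}
\gamma(g)\ne0\quad\Longrightarrow\quad g\in G(F)_0\ \text{ and }\ g^2\in K.
\end{equation}
For $x\in K\cap gKg^{-1}$ we have $\phi_A(x)\gamma(g)=\gamma(xg)=\gamma(g)\phi_A(g^{-1}xg)$. So if $\gamma(g)\ne0$, then $g$ intertwines $\phi_A$ with itself, and by \eqref{meet} it conjugates one lift of $A$ to another. Choose $j$ so that $h=\varpi^jg$ lies in $M$ and has non-zero reduction $h_0$. Then $h_0$ commutes with $A$. Write $h^*$ for the adjoint of $h$. By Lemma \ref{comm}, the scalar $h^*h=(-\varpi^2)^j$ reduces to $h_0^2\ne0$. Therefore $j=0$ and $h_0^2=1$, which proves \eqref{supp}.

The irreducible representation $\pi$ thus has a non-zero compactly supported matrix coefficient. So it is supercuspidal and embeds in $C_c^\infty(G(F))$, which gives it an invariant inner product $(\cdot,\cdot)$. From now on we take $\|\xi\|=1$ and $\lambda=(\cdot,\xi)$.

\smallskip\noindent\emph{Step 3: which characters occur.}
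Suppose that $y$ is conjugate to an element of $G(F)_r$ and that $\gamma(y)\ne0$. Then $y^{3^n}\to1$, and $y^2\in K$ by \eqref{supp}. Hence $y=\lim(y^2)^{(3^n+1)/2}$ lies in $K$, where $\gamma$ equals $\phi_A$.

Let $\chi=\chi_{B,r}$, and let $\Pi$ be the orthogonal projection onto the $\chi$-eigenspace of $\pi$. Give $G(F)_r$ volume $1$. For every $g\in G(F)$, the preceding observation yields
\[
\|\Pi\pi(g)\xi\|^2=\int_{G(F)_r}\chi(x)^{-1}\gamma(g^{-1}xg)\,dx
=\int_{G(F)_r\cap gKg^{-1}}\chi(x)^{-1}\phi_A(g^{-1}xg)\,dx.
\]
This is non-zero exactly when $g$ intertwines $\phi_A$ with $\chi$. The vectors $\pi(g)\xi$ span $\pi$. So, by \eqref{meet}, $\chi_{B,r}$ occurs in $\pi$ if and only if $B+\Ls_{1-r}$ meets $\CA$.

\smallskip\noindent\emph{Step 4: comparison with \eqref{LCE}.}
For large $r$, the expansion \eqref{LCE} holds on $\Lg_r$, and $\exp:\Lg_r\to G(F)_r$ is a bijection with $\exp Y\equiv1+Y$ modulo $\varpi^{4r}M$. Then $\chi_{B,r}\circ\exp=\chi_{B,r}\circ\kappa$ for all $B\in\Ls_{1-2r}$. The Fourier transform of $\chi_{B,r}^{-1}\circ\exp$, extended by zero outside $\Lg_r$, is therefore a positive multiple of the indicator function of $B+\Ls_{1-r}$. By \eqref{LCE}, the multiplicity of $\chi_{B,r}$ in $\pi$ is a positive multiple of $\sum_\CO c_\CO(\pi)I_\CO(B+\Ls_{1-r})$.

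Fix $N\in\Ls$ and a neighborhood $U=N+\Ls_j$ with $j\in\Z$. Then $9^{-n}U=B+\Ls_{1-r}$ for $B=9^{-n}N$ and $r=2n+1-j$. The requirement $B\in\Ls_{1-2r}$ says that $N\in\Ls_{2j-1-2n}$, which is true for large $n$. So Step 3 gives, for all large $n$,
\begin{equation}\label{test}
U\cap9^n\CA\ne\emptyset\quad\Longleftrightarrow\quad\sum_\CO c_\CO(\pi)\,I_\CO(9^{-n}U)\ne0.
\end{equation}
Since $9$ is a square, the non-zero terms of this sum are those of the orbits in $\CN_\pi$ that meet $U$.

If $N\in\CC$, then by \eqref{test} every such $U$ meets $\CN_\pi$. So $\CC$ lies in the closure of $\CN_\pi$. Conversely, let $N$ lie in a maximal orbit of $\CN_\pi$ for the $p$-adic closure order. A small enough $U$ meets no other orbit of $\CN_\pi$, so the sum has exactly one non-zero term, and \eqref{test} shows that $N\in\CC$. The union of the maximal orbits is dense in $\CN_\pi$ and $\CC$ is closed, so $\CC$ contains the closure of $\CN_\pi$.
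\end{proof}

\begin{remark}
The proof of Proposition \ref{cone}(b) shows why $(511)$ is not excluded along with $(52)$. For type $(511)$, $N$ vanishes on the plane $P$, so $P$ may be anisotropic and $a$ need not be a norm. Indeed the first limit in part (a) has $q_4(e_1)=2$.
\end{remark}

\section{Discussion}\label{disc}

\subsection{Comparison with the original proof}
In \cite{Tsa24}, five families of test functions are inserted into the character formula for an induced representation. The necessary vanishing is proved by the Cartan decomposition and a case analysis of valuations and matrix shapes. Here the system \eqref{sys} replaces that analysis: its solvability is invariant under all of $G(F)$, so there are no double cosets to examine.

The original proof also lists the rational orbits of five Jordan types, and uses the positivity theorem of \cite{MW87} to prevent cancellation between orbits of the same type. We need neither, because a small neighborhood isolates a single maximal orbit. Nor do we need the Shalika germs, homogeneity theorems or Bruhat--Tits theory used in the later works \cite{CO23,Tsa23a,Tsa23b}.

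Finally, the statement of Lemma \ref{key} is taken from \cite[Appendix A]{Tsa24}, where a program checks it on all $3^7-1$ non-zero vectors. The table in Section \ref{geom} replaces that computation.

\subsection{Sources of the ideas}
The example is Tsai's, and the two diagonal conjugations in Proposition \ref{cone}(a) are those of \cite[\S3]{Tsa24}. Studying a regular self-adjoint operator through square classes in $k[x]/(f)$ is a method of arithmetic invariant theory \cite{BG14}, which was brought to these representations in \cite{Ts17}. Open conditions on associated forms are used to study closures of nilpotent orbits in \cite[\S2]{Tsa23a}, following Djokovi\'c.

Proposition \ref{link} is an instance of a familiar principle, proved directly here so that it applies at $p=3$. The criterion \eqref{meet} goes back to Howe \cite{How77}, and Step 2 is a special case of the intertwining results of \cite{RY14}. For the asymptotic view of $p$-adic wave-front sets see \cite{Hei85} and \cite{Prz90}. For their relation with asymptotic cones and nilpotent supports see \cite[\S3]{AV21}, \cite{Nev24}, \cite{CO23} and \cite[\S2]{Tsa23b}.

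\end{document}
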